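\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\calR}{\mathcal R}
\newcommand{\calC}{\mathcal C}
\newcommand{\calL}{\mathcal L}
\newcommand{\frakR}{\mathfrak R}
\newcommand{\rnabla}{\mathring{\nabla}}
\newcommand{\hnabla}{\hat{\nabla}}
\newcommand{\hptr}{/\!\hat{/}}
\newcommand{\dist}{\mathsf d}
\newcommand{\E}{\mathbb E}
\newcommand{\ve}{\varepsilon}

\title[Bochner inequalities and stochastic completeness]{Bochner inequalities and stochastic completeness for sub-Riemannian manifolds}
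\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a hypoelliptic diffusion operator with minimal semigroup $P_t$, and measure gradients with an arbitrary complete, possibly degenerate, cometric. For every $1\le q<\infty$ we show that the pointwise $L^q$ gradient estimate for $P_t$ is equivalent to a Bochner inequality, with no a priori bound on $P_t$. This answers a question of Baudoin and Garofalo. On a sub-Riemannian manifold we obtain infinite lifetime and a Feynman-Kac formula for $dP_tf$ from a single curvature bound, which is also necessary for the $L^2$ estimate. For totally geodesic Riemannian foliations, and for a class of non-integrable complements, we show that a bound on the horizontal Ricci curvature alone prevents explosion.
\end{abstract}

\maketitle

\section{Introduction}
On a complete Riemannian manifold, the bound $\Ric\ge -K$ implies that Brownian motion does not explode \cite{Yau,Bak} and that its semigroup satisfies $|dP_tf|^2\le e^{Kt}P_t|df|^2$. Conversely, this estimate implies the curvature bound. Formally, the estimate follows from Bochner's formula by differentiating $s\mapsto P_s|dP_{t-s}f|^2$. To justify the computation one has to know beforehand that $dP_tf$ is not too large at infinity. For a degenerate operator this is a real difficulty, since energy estimates control only the horizontal part of the gradient. Baudoin and Garofalo therefore take infinite lifetime and boundedness of $dP_tf$ as an axiom \cite[Hypothesis~1.4]{BG}. They leave open whether the axiom follows from their generalized curvature-dimension inequality.

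Let $(M,H,g_H)$ be a sub-Riemannian manifold, let $g$ be a complete Riemannian metric extending $g_H$, and put $V=H^\perp$. Extending the method of \cite{BKW}, Grong and Thalmaier \cite[Theorem~3.6]{GT} proved infinite lifetime, a Feynman-Kac formula for $dP_tf$ and a gradient bound under three assumptions.
\begin{enumerate}[\rm (A)]
\item $(\calL_Zg)(A,A)=0$ and $(\calL_Ag)(Z,Z)=0$ for all $A\in\Gamma(H)$ and $Z\in\Gamma(V)$.
\item A two-form $\calC$, built from the curvature and the cocurvature of $H$, is coclosed.
\item The Ricci operator of a certain connection with skew-symmetric torsion is bounded from below on all of $T^*M$.
\end{enumerate}
If $V$ is integrable, then $\calC=0$ and (A) says that $V$ defines a totally geodesic Riemannian foliation. For such foliations, quadratic growth of the curvature and torsion bounds was allowed in \cite{BGKNT}. Baudoin \cite{Bau25} obtained infinite lifetime and Lipschitz bounds for Riemannian foliations with minimal leaves. The most general result known to us is due to Baudoin and Yang \cite{BY}. They treat arbitrary foliations, and derive infinite lifetime and the $L^2$ gradient estimate from a Bochner inequality with a dimension term. For general hypoelliptic operators and an auxiliary metric, the gradient estimate is proved in \cite{Bau16} assuming that a Lyapunov function exists.

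We will show that none of these additional structures is needed. After some preliminaries in Section~\ref{sec:prelim}, we prove in Section~\ref{sec:Bochner} that for any hypoelliptic diffusion operator, any complete cometric $a$ and any $q\in[1,\infty)$, the estimate
$$|dP_tf|_a^q\le e^{qKt/2}P_t|df|_a^q$$
is equivalent to its infinitesimal version (Theorem~\ref{th:Bochner}). The cometric may be degenerate and of varying rank. It follows that the axiom of \cite{BG} is redundant in the full generality of that paper (Corollary~\ref{cor:BG}). In Section~\ref{sec:Rep} we remove both (A) and (B) from the theorem of Grong and Thalmaier. Condition (C) is replaced by
$$\Ric(\nabla)-\tfrac12\hat Lg\ge -Kg,$$
where $\nabla$ is any connection compatible with $g_H$ and $\hat L$ is the sub-Laplacian of its adjoint. For one explicit connection, this condition is necessary and sufficient for the $L^2$ gradient estimate (Theorem~\ref{th:main}).

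All these curvature conditions involve the torsion and its divergence. In Section~\ref{sec:Horizontal} we show that, under (A), neither is relevant for explosion: it is enough that the horizontal Ricci curvature is bounded from below and that $\calC$ is bounded (Theorem~\ref{th:horizontal}). Hence a complete totally geodesic Riemannian foliation has infinite lifetime as soon as its transverse Ricci curvature is at least $-c(1+r^2)$, where $r$ is the distance from a fixed point. For a constant lower bound, this was shown in \cite[Section~3.7.2]{GT} when the leaves are the fibers of a global submersion; see also \cite{Elw} for a criterion in terms of the full metric $g$. The exponent $2$ is optimal, and we show by an example that totally geodesic leaves cannot be replaced by minimal ones. For non-integrable $V$, we have not been able to decide whether the bound on $\calC$ can be dropped.

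Our method is to show that the Hopf-Lax semigroup of $a$ takes supersolutions of the heat equation to supersolutions. In the Riemannian setting, commutation inequalities between the two semigroups are known from \cite{Kuw,BGL}, where they are tied to gradient estimates by duality, and the preservation of Laplacian bounds is studied in \cite{MS}. Here the commutation inequality is proved first, by a maximum principle, and the gradient estimate is deduced from it. We also use Calabi's barriers \cite{Cal} and Khasminskii's Lyapunov argument \cite{Kha}. Appendix~\ref{sec:app} contains the form of the maximum principle that we need.

\section{Diffusion operators and cometrics}\label{sec:prelim}

\subsection{Diffusion operators}
Let $M$ be a connected manifold. A \emph{diffusion operator} is a second order operator $L$ with smooth coefficients such that $L1=0$ and $\Gamma(f):=\frac12Lf^2-fLf\ge0$ for all $f\in C^\infty(M)$. We write $X_t=X_t(x)$ for the $\frac12L$-diffusion starting at $x$, $\tau=\tau(x)$ for its lifetime, and
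$$P_tf(x)=\E\left[1_{t<\tau}f(X_t)\right].$$
Let $C_b^\infty(M)$ be the space of bounded smooth functions.

Except in Section~\ref{sec:Horizontal}, we assume that $\partial_t-\frac12L$ is hypoelliptic. This holds under the strong H\"ormander condition, and for the locally subelliptic operators of \cite{BG}. We only use the following standard consequence: for $f\in C_b^\infty(M)$, the function $P_tf(x)$ is smooth on $[0,\infty)\times M$ and solves $\partial_tu=\frac12Lu$.

A smooth function $\psi$ \emph{touches $w$ from below} at a point if $\psi\le w$ near that point, with equality at the point. A lower semicontinuous function $w$ satisfies $Lw\le c$ \emph{in the viscosity sense} if $L\psi(x)\le c(x)$ whenever $\psi$ touches $w$ from below at $x$. The inequality $\partial_tw\ge\frac12Lw$ is understood in the same way.

\subsection{Complete cometrics}\label{sec:cometric}
A \emph{cometric} is a smooth, symmetric, positive semi-definite bilinear form $a$ on $T^*M$. We write $|\alpha|_a=a(\alpha,\alpha)^{1/2}$ and $\sharp^a\alpha=a(\alpha,\cdot)\in TM$, and we define
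$$\Gamma_2^a(f)=\tfrac12L|df|_a^2-a(df,dLf).$$
On the set where $|df|_a>0$, we put $\Gamma^a_{2,q}(f)=\Gamma_2^a(f)+(q-2)\Gamma(|df|_a)$. By the chain rule,
\begin{equation}\label{chain}
|df|_a^{q-2}\,\Gamma_{2,q}^a(f)=\tfrac1qL|df|_a^q-|df|_a^{q-2}a(df,dLf).
\end{equation}

We call $a$ \emph{complete} if $a\le g_0^*$ for some complete Riemannian metric $g_0$ with cometric $g_0^*$. Fix such a $g_0$. For $0<\ve\le1$, the cometric $a_\ve=a+\ve g_0^*$ is Riemannian and complete. Its distance $\dist^\ve$ increases as $\ve\downarrow0$, and we set
$$\dist_a=\lim_{\ve\downarrow0}\dist^\ve\in[0,\infty].$$
This function is lower semicontinuous, satisfies the triangle inequality, and $\dist_a\ge\dist_{g_0}$. Suppose that $d=\dist_a(y,x)<\infty$. Minimizing $a_\ve$-geodesics from $y$ to $x$ stay in the compact $g_0$-ball $\bar B(x,2d)$. Integrating $df$ along them and letting $\ve\downarrow0$ gives
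\begin{equation}\label{Lip}
|f(x)-f(y)|\le d\max_{\bar B(x,2d)}|df|_a,\qquad f\in C^\infty(M).
\end{equation}

\subsection{The Hopf-Lax semigroup}
Fix $q\in(1,\infty)$ with conjugate exponent $p$. For $s>0$ and bounded continuous $f$, define
$$c_s(r)=\frac{r^p}{p\,s^{p-1}},\qquad Q_sf(x)=\inf_{y\in M}\big\{f(y)+c_s(\dist_a(y,x))\big\}.$$
Since $\dist_a$ is lower semicontinuous and dominates a complete distance, the infimum is attained and $Q_sf$ is lower semicontinuous. The same compactness argument gives joint lower semicontinuity in $(t,x)$ when $s$ and $f$ depend continuously on a parameter $t$ and $f$ stays uniformly bounded.

A curve $\gamma\colon[0,s]\to M$ is \emph{admissible} if $\dot\gamma=\sharp^a\xi$ for a piecewise smooth covector field $\xi$ along $\gamma$. Its $a_\ve$-speed is then at most $|\xi|_a$, so H\"older's inequality gives
\begin{equation}\label{action}
c_s\big(\dist_a(\gamma(0),\gamma(s))\big)\le\frac1p\int_0^s|\xi|_a^p\,d\sigma .
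\end{equation}
We call the right-hand side the \emph{action} of $\gamma$.

\begin{lemma}\label{lem:small}
If $f\in C_b^\infty(M)$, then $0\le(f-Q_sf)/s\le\frac1q\sup|df|_a^q$, and $(f-Q_sf)/s\to\frac1q|df|_a^q$ pointwise as $s\downarrow0$.
\end{lemma}

\begin{proof}
Let $y$ be a minimizer for $Q_sf(x)$ and put $d=\dist_a(y,x)$. Then $c_s(d)\le2\sup|f|$, so $d\to0$ as $s\downarrow0$. By \eqref{Lip} and Young's inequality,
$$f(x)-Q_sf(x)\le\frac sq\max_{\bar B(x,2d)}|df|_a^q .$$
This proves both upper bounds. For the lower bound we may assume $|df|_a(x)>0$. Choose a one-form $\xi$ equal to $|df|_a^{q-2}df$ at $x$, and apply \eqref{action} to the flow line of $\sharp^a\xi$ that reaches $x$ at time $s$. We get $Q_sf(x)\le f(x)-\frac sq|df|_a^q(x)+o(s)$.
\end{proof}

\section{Bochner inequalities and infinite lifetime}\label{sec:Bochner}

\subsection{A characterization of gradient estimates}
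In the next theorem we do not assume that $L$ is symmetric, that $P_t1=1$, or that $a$ is related to the symbol of $L$.

\begin{theorem}\label{th:Bochner}
Let $a$ be a complete cometric, let $q\in[1,\infty)$ and let $K\in\mathbb R$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item For every $f\in C^\infty(M)$, we have $\Gamma^a_{2,q}(f)\ge-K|df|_a^2$ wherever $|df|_a>0$.
\item For every $f\in C_b^\infty(M)$ with $|df|_a$ bounded, and every $t\ge0$,
$$|dP_tf|_a^q\le e^{qKt/2}P_t|df|_a^q .$$
\end{enumerate}
If these conditions hold, and if the only smooth functions with $|df|_a\equiv0$ are the constants, then $\tau(x)=\infty$ a.s.\ for every $x\in M$.
\end{theorem}

Before turning to the proof, we record an application. In \cite{BG}, $L$ is symmetric and locally subelliptic, any two points are joined by a subunit curve, and $\Gamma^Z$ is a second non-negative first order bilinear form. Thus $\Gamma(f)+\Gamma^Z(f)=|df|_a^2$ for a cometric $a$, and $\Gamma_2+\Gamma_2^Z=\Gamma_2^a$ in the notation of that paper. Hypothesis~1.1 of \cite{BG} asks for functions $h_k\in C_c^\infty(M)$ with $h_k\uparrow1$ and $\sup|dh_k|_a\to0$. The inequality $\mathrm{CD}(\rho_1,\rho_2,\kappa,d)$, where $\rho_2>0$, $\kappa\ge0$ and $0<d\le\infty$, states that
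$$\Gamma_2(f)+\nu\Gamma_2^Z(f)\ge\tfrac1d(Lf)^2+\left(\rho_1-\tfrac\kappa\nu\right)\Gamma(f)+\rho_2\Gamma^Z(f)\qquad\text{for all }\nu>0 .$$

\begin{corollary}\label{cor:BG}
Hypothesis~1.1 of \cite{BG} and $\mathrm{CD}(\rho_1,\rho_2,\kappa,d)$ imply Hypothesis~1.4 of \cite{BG}. That is, $P_t1=1$, and $\Gamma(P_tf)+\Gamma^Z(P_tf)$ is bounded on $[0,T]\times M$ for all $f\in C_c^\infty(M)$ and $T>0$.
\end{corollary}

\begin{proof}
Choose a subsequence with $|dh_{k_j}|_a\le2^{-j}$, and a smooth $\theta\colon\mathbb R\to[0,1]$ with $\theta(0)=0$ and $\theta=1$ on $[\frac12,\infty)$. The sum $\varrho=\sum_j(1-\theta\circ h_{k_j})$ is locally finite. It defines a proper function with $|d\varrho|_a$ bounded. Let $g_1$ be a Riemannian metric with $|d\varrho|_{g_1^*}\le1$. Then $\varrho$ is Lipschitz for the Riemannian cometric $a+g_1^*$, which is therefore complete. Hence $a$ is complete.

Taking $\nu=1$ gives condition (i) with $q=2$ and $K=\max\{\kappa-\rho_1,0\}$. A function with $\Gamma(f)\equiv0$ is constant along subunit curves, hence constant. Now apply Theorem~\ref{th:Bochner}.
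\end{proof}

\subsection{A two-point inequality}
Let $q\in(1,\infty)$. The Hamiltonian $h(\lambda)=\frac1q|\lambda|_a^q$ is smooth on the part of $T^*M$ where it is positive. Along an integral curve $\lambda$ of its Hamiltonian vector field, $|\lambda|_a$ is constant. The projection $\gamma$ of $\lambda$ is admissible with $\xi=|\lambda|_a^{q-2}\lambda$, so that $|\xi|_a^p=|\lambda|_a^q$.

The next lemma replaces the second variation formula. It assumes no regularity of $\dist_a$.

\begin{lemma}\label{lem:twopoint}
Let $a$ be complete, let $s>0$, and suppose that $d=\dist_a(y,x)\in(0,\infty)$. Let $\phi$ and $\psi$ be smooth near $y$ and $x$, respectively. Assume that
\begin{equation}\label{touch}
\psi(x')\le\phi(y')+c_s(\dist_a(y',x'))
\end{equation}
for $(y',x')$ near $(y,x)$, with equality at $(y,x)$. Then there is an integral curve $\lambda\colon[0,s]\to T^*M$ of $h$ from $d\phi(y)$ to $d\psi(x)$, with $|\lambda|_a^{q-1}=d/s$. If $\gamma$ is its projection, there is a smooth family of functions $S_\sigma$, defined near $\gamma(\sigma)$, such that $dS_\sigma(\gamma(\sigma))=\lambda(\sigma)$ and
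\begin{equation}\label{twopoint}
L\psi(x)\le L\phi(y)-|\lambda|_a^{q-2}\int_0^s\Gamma^a_{2,q}(S_\sigma)(\gamma(\sigma))\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the curve $\lambda$.} The conclusion involves only the $2$-jets of $\phi$ and $\psi$. After adding fourth order terms, we may thus assume that $(y,x)$ is the only point of a compact neighborhood $\mathcal N$ at which equality holds in \eqref{touch}. Let $(y_\ve,x_\ve)$ maximize
$$G_\ve(y',x')=\psi(x')-\phi(y')-c_s(\dist^\ve(y',x'))$$
over $\mathcal N$. The functions $G_\ve$ are continuous, and they decrease to a function whose maximum is $0$ and is attained only at $(y,x)$. Hence $(y_\ve,x_\ve)\to(y,x)$ and $G_\ve(y_\ve,x_\ve)\to0$. It follows that $d_\ve:=\dist^\ve(y_\ve,x_\ve)\to d$.

Join $y_\ve$ to $x_\ve$ by a minimizing $a_\ve$-geodesic parametrized on $[0,s]$. It is the projection of an integral curve $\lambda_\ve$ of $\frac1q|\cdot|_{a_\ve}^q$ with $|\lambda_\ve|_{a_\ve}^{q-1}=d_\ve/s$. For small $\ve$ the maximum is interior, so the first variation formula gives $\lambda_\ve(0)=d\phi(y_\ve)$ and $\lambda_\ve(s)=d\psi(x_\ve)$.

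The geodesics stay in a fixed compact set, which we cover by finitely many charts. A non-negative $C^2$ function $F$ satisfies $|dF|^2\le C\|F\|_{C^2}F$ locally. Applying this to $z\mapsto a_\ve(z)(\lambda,\lambda)$ gives
$$|\partial_za_\ve(\lambda,\lambda)|\le C|\lambda|_{g_0^*}|\lambda|_{a_\ve}$$
with $C$ independent of $\ve$. Hamilton's equations now yield $\frac d{d\sigma}|\lambda_\ve|^2_{g_0^*}\le C'|\lambda_\ve|^2_{g_0^*}$. So for small $\ve$ the curves $\lambda_\ve$ stay in a compact subset of $\{h>0\}$, and they converge to an integral curve $\lambda$ of $h$ with the stated properties. Note that the action of $\gamma$ is $\frac sp|\lambda|_a^q=c_s(d)=\psi(x)-\phi(y)$.

\emph{Step 2: there are no focal points.} Let $\Lambda_\sigma$ be the image of the graph of $d\phi$, near $d\phi(y)$, under the Hamiltonian flow at time $\sigma$. Let $I$ be the set of $\sigma_0\in[0,s]$ such that $\Lambda_\sigma$ is transverse to the fiber at $\lambda(\sigma)$ for all $\sigma\le\sigma_0$. This is a relatively open interval containing $0$. For $\sigma\in I$, the method of characteristics gives a smooth solution of
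\begin{equation}\label{HJ}
\partial_\sigma S+\tfrac1q|dS|_a^q=0,\qquad S_0=\phi,
\end{equation}
near $\gamma(\sigma)$. Locally $\Lambda_\sigma$ is the graph of $dS_\sigma$. The value $S_\sigma(z)$ is $\phi(y')$ plus the action of the characteristic that starts at a point $y'$ near $y$ and reaches $z$ at time $\sigma$.

Choose a smooth family $\xi_\sigma$, $\sigma\in[0,s]$, of one-forms with support in a fixed compact set such that $\xi_\sigma(\gamma(\sigma))=|\lambda|_a^{q-2}\lambda(\sigma)$. Then $\gamma$ is a flow line of $\sharp^a\xi_\sigma$. For $z$ near $\gamma(\sigma)$, let $z(\cdot)$ be the flow line with $z(\sigma)=z$, and put
$$\phi_\sigma(z)=\phi(z(0))+\frac1p\int_0^\sigma|\xi_r|_a^p(z(r))\,dr,\qquad
\psi_\sigma(z)=\psi(z(s))-\frac1p\int_\sigma^s|\xi_r|_a^p(z(r))\,dr .$$
These functions are smooth near the graph of $\gamma$ over the whole interval $[0,s]$. We claim that for $\sigma\in I$,
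\begin{equation}\label{squeeze}
\psi_\sigma\le S_\sigma\le\phi_\sigma\quad\text{near }\gamma(\sigma),\text{ with equalities at }\gamma(\sigma).
\end{equation}
The equalities follow from the value of the action of $\gamma$. The upper bound follows by integrating
$$\tfrac d{dr}S_r(z(r))=-\tfrac1q|dS_r|_a^q+a(dS_r,\xi_r)\le\tfrac1p|\xi_r|_a^p .$$
For the lower bound, follow the characteristic from $y'$ to $z$ and then the flow line from $z$ to $z(s)$. This curve is admissible, so \eqref{action} and \eqref{touch} give $\psi_\sigma(z)\le S_\sigma(z)$.

By \eqref{squeeze}, the $g_0$-Hessian of $S_\sigma$ at $\gamma(\sigma)$ is bounded uniformly for $\sigma\in I$. The space $T_{\lambda(\sigma)}\Lambda_\sigma$ is the graph of this Hessian, and it depends continuously on $\sigma\in[0,s]$. It is therefore still transverse to the fiber at $\sup I$. Hence $I=[0,s]$.

\emph{Step 3: the inequality.} By \eqref{HJ} and \eqref{chain},
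$$\frac d{d\sigma}LS_\sigma(\gamma(\sigma))=-\tfrac1qL|dS_\sigma|_a^q+|\lambda|_a^{q-2}a(dS_\sigma,dLS_\sigma)=-|\lambda|_a^{q-2}\,\Gamma^a_{2,q}(S_\sigma).$$
By \eqref{squeeze} with $\sigma=s$, the function $\psi$ touches $S_s$ from below at $x$, so $L\psi(x)\le LS_s(x)$. Integration gives \eqref{twopoint}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Bochner}}
Assume (ii), and let $|df|_a(x)>0$. We may suppose that $f$ has compact support. The two sides in (ii) agree at $t=0$. Comparing their derivatives at $(0,x)$ and using \eqref{chain} gives (i).

Assume (i) with $q>1$. Let $f\in C_b^\infty(M)$ be non-negative with $|df|_a$ bounded, and fix $s>0$. Define
$$s(t)=se^{-qKt/2},\qquad v_t=P_tf,\qquad w(t,x)=Q_{s(t)}v_t(x).$$
The function $w$ is non-negative and lower semicontinuous on $[0,\infty)\times M$. We claim that $\partial_tw\ge\frac12Lw$ in the viscosity sense for $t>0$.

Let $\psi$ touch $w$ from below at $(t,x)$. Let $y$ be a minimizer for $w(t,x)$, and put $d=\dist_a(y,x)$ and $c=c_{s(t)}(d)$. For $(t',x')$ near $(t,x)$ and all $y'$, we have
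$$\psi(t',x')\le v_{t'}(y')+c_{s(t')}(\dist_a(y',x')),$$
with equality at $(t,x,y)$. Differentiating in $t'$ and using $(p-1)q=p$, we find
$$\partial_t\psi(t,x)=\tfrac12Lv_t(y)+\tfrac12pKc .$$
If $d>0$, then Lemma~\ref{lem:twopoint} and (i) give
$$L\psi(t,x)\le Lv_t(y)+Ks(t)|\lambda|_a^q=Lv_t(y)+pKc .$$
If $d=0$, then $y=x$, $c=0$ and $\psi(t,\cdot)$ touches $v_t$ from below, so the same inequality holds. This proves the claim.

Apply Lemma~\ref{lem:super} with $U=M$. For a relatively compact open set $D\ni x$ and $\theta<t$, it gives
$$\E\left[1_{\theta<\tau_D}w(t-\theta,X_\theta)\right]\le w(t,x).$$
Let $D\uparrow M$ and then $\theta\uparrow t$. By Fatou's lemma and lower semicontinuity,
\begin{equation}\label{commute}
P_tQ_sf\le Q_{s(t)}P_tf .
\end{equation}
Thus $P_tf-Q_{s(t)}P_tf\le P_t(f-Q_sf)$. We divide by $s$ and let $s\downarrow0$. Lemma~\ref{lem:small} and dominated convergence give (ii) for $f\ge0$. The case $f=1$ shows that $|dP_t1|_a=0$, so adding a constant to $f$ changes neither side of (ii). Hence (ii) holds for all $f$.

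If (i) holds for $q=1$, then it holds for every $q>1$ with the same $K$. We obtain (ii) by letting $q\downarrow1$.

Finally, under the last assumption of the theorem, $|dP_t1|_a=0$ means that $P_t1$ is constant on $M$. Then $\partial_tP_t1=\frac12LP_t1=0$, and so $P_t1=1$. \qed

\section{Adjoint connections and gradient representations}\label{sec:Rep}

\subsection{A curvature tensor}
Let $(M,H,g_H)$ be a sub-Riemannian manifold, with $H$ bracket-generating of rank $n$ and with cometric $g_H^*$. Let $L$ be any diffusion operator with $\Gamma(f)=|df|^2_{g_H^*}$, for instance the sub-Laplacian of a smooth volume. Below, $A_1,\dots,A_n$ is a local orthonormal frame of $H$.

Let $\nabla$ be a connection on $TM$ with $\nabla g_H^*=0$. Its \emph{adjoint} is $\hnabla_AB=\nabla_BA+[A,B]$. On functions we have $L=\sum_i\nabla^2_{A_i,A_i}+Z^\nabla$ for a unique vector field $Z^\nabla$. We define an operator on tensors and an endomorphism of $T^*M$ by
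$$\hat L=\sum_{i=1}^n\hnabla^2_{A_i,A_i}+\hnabla_{Z^\nabla},\qquad
(\Ric(\nabla)\alpha)(v)=\sum_{i=1}^n(R^\nabla(A_i,v)\alpha)(A_i)-\alpha(\nabla_vZ^\nabla).$$
On functions, $\hat L=L$. We have the Weitzenb\"ock formula
\begin{equation}\label{Weitz}
dLf=\hat L\,df-\Ric(\nabla)\,df .
\end{equation}
For $Z^\nabla=0$ this is \cite[Proposition~3.1]{GT}; see also \cite[Chapter~2.4]{EJL}. The general case follows from the identity $d(Zf)(v)=(\hnabla_Zdf)(v)+df(\nabla_vZ)$.

Let $g$ be a Riemannian metric on $M$, with musical isomorphisms $\flat$ and $\sharp$ and Levi-Civita connection $\nabla^g$. We introduce the quadratic form
$$\frakR^\nabla(v)=(\Ric(\nabla)\flat v)(v)-\tfrac12(\hat Lg)(v,v),\qquad v\in TM .$$
If $g$ \emph{tames} $g_H$, meaning that $g|H=g_H$, we put $V=H^\perp$. In this case the connection
$$\nabla^0=\pr_H\nabla^g\pr_H+\pr_V\nabla^g\pr_V$$
is compatible with $g_H^*$.

\subsection{Infinite lifetime and a Feynman-Kac formula}
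Let $\hptr_t$ be parallel transport along $X_t(x)$ with respect to $\hnabla$. Define endomorphisms $\hat Q_t$ of $T_x^*M$ by
$$\frac d{dt}\hat Q_t=-\frac12\hat Q_t\,\hptr_t^{-1}\Ric(\nabla)\,\hptr_t,\qquad\hat Q_0=\id .$$

\begin{theorem}\label{th:main}
Let $g$ be a complete Riemannian metric and let $\nabla g_H^*=0$. Assume that for some $K\in\mathbb R$,
\begin{equation}\label{curv}
\frakR^\nabla(v)\ge-K|v|_g^2,\qquad v\in TM .
\end{equation}
Then the following statements hold, where $f\in C_b^\infty(M)$ is any function with $|df|_{g^*}$ bounded.
\begin{enumerate}[\rm (a)]
\item $\tau(x)=\infty$ a.s.\ for every $x\in M$.
\item $|dP_tf|_{g^*}^2\le e^{Kt}P_t|df|_{g^*}^2$.
\item $dP_tf(x)=\E\big[\hat Q_t\hptr_t^{-1}df(X_t(x))\big]$.
\item If $\hnabla g=0$, then $|dP_tf|_{g^*}\le e^{Kt/2}P_t|df|_{g^*}$.
\end{enumerate}
Conversely, if $g$ tames $g_H$ and {\rm (b)} holds for all such $f$ and all $t\ge0$, then \eqref{curv} holds for $\nabla=\nabla^0$.
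\end{theorem}

\begin{remark}
Assume (A), and let $L$ be the sub-Laplacian for the volume of $g$. The connection $\nabla$ of \cite[Proposition~3.4]{GT} satisfies $\hnabla g=0$ and $Z^\nabla=0$, so \eqref{curv} is exactly condition (C). Hence parts (b) and (c) of \cite[Theorem~3.6]{GT} hold without (B). Part (a) of that theorem, the commutation of $L$ with the Laplacian of $g$, cannot be retained, since it implies (B) by \cite[Proposition~3.8]{GT}.
\end{remark}

The proof rests on the following identity. For foliations, Bochner formulas in terms of curvature and torsion are given in \cite{BY}.

\begin{lemma}\label{lem:Bochner}
Let $g$ be any Riemannian metric, let $f\in C^\infty(M)$ and put $Y=\sharp df$. Then
\begin{equation}\label{BochnerId}
\Gamma_2^{g^*}(f)=\sum_{i=1}^n|\hnabla_{A_i}Y|_g^2+\frakR^\nabla(Y).
\end{equation}
If $g$ tames $g_H$ and $v\in T_xM$, then
$$\frakR^{\nabla^0}(v)=\min\big\{\Gamma_2^{g^*}(f)(x)\colon\sharp df(x)=v\big\}.$$
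In particular, $\frakR^\nabla\le\frakR^{\nabla^0}$ for every compatible connection $\nabla$.
\end{lemma}

\begin{proof}
Write $\hnabla_i=\hnabla_{A_i}$. By the Leibniz rule,
\begin{align*}
L(df(Y))&=(\hat Ldf)(Y)+2\textstyle\sum_i(\hnabla_idf)(\hnabla_iY)+df(\hat LY),\\
L(g(Y,Y))&=(\hat Lg)(Y,Y)+4\textstyle\sum_i(\hnabla_ig)(Y,\hnabla_iY)+2\sum_i|\hnabla_iY|_g^2+2g(Y,\hat LY).
\end{align*}
We have $|df|^2_{g^*}=2df(Y)-g(Y,Y)$ and $\hnabla_idf=(\hnabla_ig)(Y,\cdot)+g(\hnabla_iY,\cdot)$. Therefore
$$L|df|_{g^*}^2=2(\hat Ldf)(Y)+2\textstyle\sum_i|\hnabla_iY|_g^2-(\hat Lg)(Y,Y),$$
and \eqref{BochnerId} follows from \eqref{Weitz}.

For $\nabla=\nabla^0$ and $A\in\Gamma(H)$, we have $\hnabla_AY=\nabla^g_AY-\pr_V\nabla^g_YA$. The expression $\beta(A)=\pr_V\nabla^g_vA$ is tensorial in $A$, so it defines a linear map $\beta\colon H_x\to V_x$. Extend $\beta$ by zero on $V_x$. Then $\beta+\beta^*$ is symmetric and agrees with $\beta$ on $H_x$. Choose $f$ with gradient $v$ and Riemannian Hessian $\beta+\beta^*$ at $x$. For this $f$, the sum in \eqref{BochnerId} vanishes at $x$.
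\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
By \eqref{BochnerId} and \eqref{curv}, Theorem~\ref{th:Bochner} applies with $a=g^*$ and $q=2$. This proves (a) and (b). The converse follows from the implication (ii)$\Rightarrow$(i) of that theorem and the second part of Lemma~\ref{lem:Bochner}.

For (c), fix $v\in T_xM$ and let $v_s=\hptr_s\hat Q_s^{\intercal}v\in T_{X_s}M$, where $\hat Q_s^\intercal$ is the transpose of $\hat Q_s$. For any tensor field $\xi$, It\^o's formula shows that $\hptr_s^{-1}\xi(X_s)$ has drift $\frac12\hptr_s^{-1}\hat L\xi(X_s)$. Taking $\xi=g$, we see that $|v_s|_g^2$ has drift
$$\tfrac12(\hat Lg)(v_s,v_s)-(\Ric(\nabla)\flat v_s)(v_s)=-\frakR^\nabla(v_s)\le K|v_s|_g^2 .$$
So $e^{-Ks}|v_s|_g^2$ is a non-negative local supermartingale. Hence $\E|v_T|_g^2\le e^{|K|t}|v|_g^2$ for every stopping time $T\le t$.

Taking $\xi=dP_{t-s}f$ and using \eqref{Weitz}, we see that $N_s=dP_{t-s}f(v_s)$ is a local martingale on $[0,t]$. By (b), $|N_s|\le C|v_s|_g$. The variables $N_T$ are thus bounded in $L^2$, and $N$ is a martingale. The identity $N_0=\E N_t$ is (c).

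If $\hnabla g=0$, then $|v_s|_g^2$ has no martingale part. Thus $|v_t|_g\le e^{Kt/2}|v|_g$ a.s., and (d) follows from (c). \qed

\section{Horizontal Ricci curvature and infinite lifetime}\label{sec:Horizontal}

\subsection{A criterion without torsion bounds}
In this section $g$ is a complete Riemannian metric, $TM=H\oplus V$ is an orthogonal splitting satisfying (A), and $Lf=\operatorname{div}_g(\pr_H\sharp df)$. We do not need $H$ to be bracket-generating. The curvature and the cocurvature of $H$ are
$$\calR(A,B)=\pr_V[\pr_HA,\pr_HB],\qquad\bar\calR(A,B)=\pr_H[\pr_VA,\pr_VB].$$
The two-form in (B) is
$$\calC(v,w)=\tr\bar\calR(v,\calR(w,\cdot))-\tr\bar\calR(w,\calR(v,\cdot)).$$
The \emph{Bott connection} is defined, for $A,B\in\Gamma(H)$ and $Z,Z'\in\Gamma(V)$, by
$$\rnabla_AB=\pr_H\nabla^g_AB,\quad\rnabla_ZA=\pr_H[Z,A],\quad\rnabla_AZ=\pr_V[A,Z],\quad\rnabla_ZZ'=\pr_V\nabla^g_ZZ'.$$
It preserves $H$ and $V$, and its torsion is $T=-\calR-\bar\calR$. Under (A) we have $\rnabla g=0$ and $L=\sum_i\rnabla^2_{A_i,A_i}$; see \cite[Section~3.7 and Lemma~2.1]{GT}. Let $\mathring R$ be its curvature, and define the \emph{horizontal Ricci curvature} by
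$$\Ric_H(v)=\sum_{i=1}^n\langle\mathring R(A_i,v)v,A_i\rangle_g,\qquad v\in H .$$

Fix a point $o\in M$. The \emph{transverse distance} from $o$ is
$$\rho(x)=\inf\int|\pr_H\dot\gamma|_g ,$$
where the infimum is over all piecewise smooth curves from $o$ to $x$. The function $\rho$ is $1$-Lipschitz and is constant along vertical curves. Its sublevel sets need not be compact.

\begin{theorem}\label{th:horizontal}
Let $k$ be a positive non-decreasing function on $[0,\infty)$ with $\int_0^\infty dr/k(r)=\infty$. Assume that
\begin{enumerate}[\rm (i)]
\item $\Ric_H(v)\ge-k(\rho(x))^2|v|_g^2$ for all $x\in M$ and $v\in H_x$;
\item $\calC$ is bounded on $\{\rho\le R\}$ for every $R>0$.
\end{enumerate}
Then $\tau(x)=\infty$ a.s.\ for every $x\in M$.
\end{theorem}

No bound on $\calR$, $\bar\calR$ or their derivatives is assumed. We will construct two Lyapunov functions. The first keeps $\rho(X_t)$ bounded. The second prevents escape to infinity inside a sublevel set of $\rho$.

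\subsection{Two Bochner formulas and the geodesic flow}
Write $g^*=g_H^*+g_V^*$, and let $|\cdot|_H$ and $|\cdot|_V$ be the corresponding seminorms on $T^*M$. For $j\ge1$, let $g_j$ be the complete metric with cometric $g_H^*+jg_V^*$, and let $\dist_j$ be its distance. Then $\rnabla g_j=0$, and $\dist_j(o,\cdot)\downarrow\rho$ as $j\to\infty$.

\begin{lemma}\label{lem:two}
Let $f\in C^\infty(M)$.
\begin{enumerate}[\rm (a)]
\item At a point where $Y=\sharp df$ is horizontal,
$$\Gamma_2^{g_j^*}(f)\ge\frac1n(Lf)^2+\Ric_H(Y)-\frac1j\sum_{i=1}^n|\calR(A_i,Y)|_g^2 .$$
\item At every point, $\Gamma_2^{g_V^*}(f)\ge\calC(\pr_H\sharp df,\pr_V\sharp df)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec:Rep} with $\nabla=\rnabla$. Then $Z^\nabla=0$, and $\hnabla_A=\rnabla_A+\calR(A,\cdot)$ on vector fields when $A$ is horizontal.

(a) Apply \eqref{BochnerId} to $g_j$, and let $Y_j$ be the $g_j$-gradient of $f$. At the given point $Y_j=Y$. Since $\calR$ takes vertical values, $\sum_ig_j(\hnabla_{A_i}Y_j,A_i)=Lf$. So the sum of squares in \eqref{BochnerId} is at least $\frac1n(Lf)^2$. Next, $(\hnabla_Ag_j)(v,v)=-2g_j(\calR(A,v),v)$, and a second differentiation gives
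$$(\hat Lg_j)(v,v)=\sum_i\Big(2|\calR(A_i,v)|^2_{g_j}-2g_j\big((\rnabla_{A_i}\calR)(A_i,v),v\big)\Big).$$
The last term vanishes for horizontal $v$, because $\rnabla\calR$ takes vertical values. This proves (a).

(b) For horizontal $A$, the operators $\hnabla_A$ and $\rnabla_A$ agree on $\Gamma(V)$, so $\hnabla_Ag_V^*=0$. Put $B=\pr_H\sharp df$ and $Z=\pr_V\sharp df$. By \eqref{Weitz},
$$\Gamma_2^{g_V^*}(f)=\sum_i|\hnabla_{A_i}df|_V^2+\sum_i\langle\mathring R(A_i,Z)B,A_i\rangle_g .$$
We have $T(H,V)=0$ and $T(H,H)\subseteq V$, and the same holds for $\rnabla T$. The horizontal part of the first Bianchi identity therefore reads
$$\mathring R(A,Z)B+\mathring R(Z,B)A=\bar\calR(\calR(B,A),Z),\qquad A\in H .$$
Pair this with $A$. The second term on the left drops out by skew-symmetry. Summing over $A=A_i$ gives $\sum_i\langle\mathring R(A_i,Z)B,A_i\rangle_g=\calC(B,Z)$.
\end{proof}

We will use that the Hamiltonians $h_H=\frac12|\cdot|_H^2$ and $h_V=\frac12|\cdot|_V^2$ Poisson commute, a fact from \cite{GG}. To see this, take orthonormal frames $A_i$ of $H$ and $Z_l$ of $V$ that are $\rnabla$-parallel at a given point. There $[A_i,Z_l]=0$, since $T(H,V)=0$, so the Poisson bracket vanishes over that point. Both Hamiltonian flows preserve $|\cdot|_H$ and $|\cdot|_V$. Hence they are complete, and they commute.

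\begin{lemma}\label{lem:split}
Let $\ell=\dist_j(o,x)$. Then $o$ can be joined to $x$ by a horizontal curve of $g$-length at most $\ell$, followed by a vertical curve of $g$-length at most $\sqrt j\,\ell$. The same is true with the two curves in the opposite order.
\end{lemma}

\begin{proof}
Let $\lambda$ be the initial covector of a minimizing $g_j$-geodesic on $[0,1]$, so that $\ell^2=|\lambda|_H^2+j|\lambda|_V^2$. The time one map of $h_H+jh_V$ is the composition, in either order, of the time one map of $h_H$ and the time $j$ map of $h_V$. These two flows project to a horizontal curve of length $|\lambda|_H$ and a vertical curve of length $j|\lambda|_V$.
\end{proof}

\subsection{Two Lyapunov functions}
We keep the assumptions of Theorem~\ref{th:horizontal}.

\begin{lemma}\label{lem:F}
There are a constant $c\ge0$ and a smooth non-decreasing function $F\ge0$ with $F(r)\to\infty$ as $r\to\infty$, such that $L(F\circ\rho)\le c$ in the viscosity sense.
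\end{lemma}

\begin{proof}
Replacing $k(r)$ by a smooth average over $[r,r+1]$, we may assume that $k$ is smooth. Put $b(r)=2n+\sqrt n\,(k(r)+1)$. We first show that at each $x$ with $\rho(x)\ge1$ there is a function $u$, smooth near $x$, with
\begin{equation}\label{barrier}
u\ge\rho,\qquad u(x)=\rho(x),\qquad|du|_H(x)=1,\qquad Lu(x)\le b(\rho(x)).
\end{equation}

Let $O$ be the set of points that can be reached from $o$ by vertical curves. Since $\rho$ is $1$-Lipschitz and vanishes on $O$, we have $\rho\le\dist_g(O,\cdot)$. Lemma~\ref{lem:split}, with the vertical curve first, gives $\dist_g(O,\cdot)\le\dist_j(o,\cdot)$ for all $j$. Hence $\rho=\dist_g(O,\cdot)$.

Let $\gamma\colon[0,\rho(x)]\to M$ be a unit speed minimizing geodesic from the closure of $O$ to $x$. Then $\rho(\gamma(\sigma))=\sigma$. Since $\rho(x)\le\int|\pr_H\dot\gamma|_g$, the curve $\gamma$ is horizontal. Since $\rho$ is also $1$-Lipschitz for $\dist_j$, the curve $\gamma$ is a unit speed minimizing geodesic for every $g_j$.

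Choose $j$ so large that $\sum_i|\calR(A_i,\dot\gamma)|_g^2\le j$ along $\gamma$, and set $u=\frac12+\dist_j(\gamma(\frac12),\cdot)$. Then $u\ge\rho$, with equality on $\gamma([\frac12,\rho(x)])$. For $\frac12<\sigma\le\rho(x)$, the function $u$ is smooth near $\gamma(\sigma)$, and its gradient at that point is $\dot\gamma(\sigma)$. Put $m(\sigma)=Lu(\gamma(\sigma))$ and $\kappa=k(\rho(x))+1$. Since $|du|_{g_j^*}\equiv1$, Lemma~\ref{lem:two}(a) gives
$$m'=-\Gamma_2^{g_j^*}(u)\le-\frac{m^2}n+\kappa^2 .$$
By Riccati comparison, $m(\sigma)\le n/(\sigma-\frac12)+\sqrt n\,\kappa$. This proves \eqref{barrier}.

Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $F(r)=\int_0^r\chi/b$. Then $F(r)\to\infty$, $F'b\le1$ and $F''\le\sup\chi'$. On $\{\rho<1\}$ the function $F\circ\rho$ vanishes. If $\psi$ touches $F\circ\rho$ from below at a point $x$ with $\rho(x)\ge1$, then it also touches $F\circ u$. Hence
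$$L\psi(x)\le F'Lu+F''\le1+\sup\chi' .\qedhere$$
\end{proof}

\begin{lemma}\label{lem:W}
Let $R>0$ and $U=\{\rho<R+1\}$. There are a constant $c_R\ge0$ and a lower semicontinuous function $W\colon U\to[0,\infty)$ such that $W\ge\dist_g(o,\cdot)-R-3$ and $LW\le c_R(1+W)$ in the viscosity sense.
\end{lemma}

\begin{proof}
Let $\dist_V$ be the distance $\dist_a$ of Section~\ref{sec:cometric} for $a=g_V^*$ and $g_0=g$. We have $|\rho(x)-\rho(y)|\le\sqrt\ve\,\dist^\ve(y,x)$. Hence $\rho(x)=\rho(y)$ whenever $\dist_V(y,x)<\infty$.

Let $B$ be the closed $g$-ball of radius $R+2$ around $o$, and let $B'$ be the open $g$-ball of radius $R+3$. Put $\ell(x)=\inf_{z\in B}\dist_V(z,x)$. By Lemma~\ref{lem:split}, $\ell\le\sqrt j\,(R+2)$ on the open set $\{\dist_j(o,\cdot)<R+2\}$. These sets cover $\{\rho<R+2\}$. So $\ell$ is locally bounded on the closed set $\{\rho\le R+1\}\setminus B'$, which is disjoint from $B$. We can thus choose a smooth function $\phi\ge0$ on $M$ with
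$$\phi=0\ \text{ on }B,\qquad\phi>\ell\ \text{ on }\{\rho\le R+1\}\setminus B' .$$
Define
$$W(x)=\inf_{y\in M}\big\{\phi(y)+\dist_V(y,x)\big\},\qquad x\in U .$$
As for $Q_s$, the infimum is attained and $W$ is lower semicontinuous. Moreover $W\le\ell$ and $W\le\phi$.

Let $y$ be a minimizer for $W(x)$, and put $d=\dist_V(y,x)\le W(x)$. Then $y\in U$. If $y\notin B'$, we would have $W(x)>\ell(y)+d\ge\ell(x)$, which is impossible. So $y\in B'$, and $W(x)\ge\dist_g(y,x)\ge\dist_g(o,x)-R-3$.

Let $\psi$ touch $W$ from below at $x$. If $d=0$, then $x=y$ and $\psi$ touches $\phi$ from below, so $L\psi(x)\le\sup_{B'}|L\phi|$. If $d>0$, then
$$\psi(x')-\frac d2\le\phi(y')+\frac{\dist_V(y',x')^2}{2d}$$
near $(y,x)$, with equality at $(y,x)$. Apply Lemma~\ref{lem:twopoint} with $a=g_V^*$, $q=2$ and $s=d$. The curve $\gamma$ is vertical, so it lies in $U$. Along it, $|\lambda|_V=1$, and $|\lambda|_H=|d\phi(y)|_H$ because $h_H$ and $h_V$ commute. By Lemma~\ref{lem:two}(b),
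$$L\psi(x)\le L\phi(y)+d\,|d\phi(y)|_H\sup_U|\calC|\le\sup_{B'}|L\phi|+W(x)\sup_{B'}|d\phi|_H\,\sup_U|\calC| .$$
The suprema are finite, since $B'$ is relatively compact and (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:horizontal}]
Fix $x\in M$ and $\theta>0$. Take $R>\rho(x)$ with $F(R)>0$, and $N>\max\{\dist_g(o,x),R+3\}$. The open set $D=\{\rho<R\}\cap\{\dist_g(o,\cdot)<N\}$ is relatively compact in $U$. Put $T=\theta\wedge\tau_D$. Lemma~\ref{lem:super}, applied to $F\circ\rho+ct$ and to $e^{c_Rt}(1+W)$, gives
$$\E F(\rho(X_T))\le F(\rho(x))+c\theta,\qquad\E W(X_T)\le e^{c_R\theta}(1+W(x)).$$
On the event $\{\tau_D\le\theta\}$ we have $\rho(X_T)=R$ or $\dist_g(o,X_T)=N$. Therefore
$$\mathbb P(\tau\le\theta)\le\mathbb P(\tau_D\le\theta)\le\frac{F(\rho(x))+c\theta}{F(R)}+\frac{e^{c_R\theta}(1+W(x))}{N-R-3}.$$
Let $N\to\infty$ and then $R\to\infty$.
\end{proof}

\subsection{Foliations and a counter-example}
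If $V$ is integrable, then $\Ric_H$ is the transverse Ricci curvature of the foliation, that is, the Ricci curvature of its local quotients.

\begin{corollary}\label{cor:foliation}
Let $(M,g)$ be a complete Riemannian manifold with a totally geodesic Riemannian foliation. Suppose that the transverse Ricci curvature is at least $-k(\dist_g(o,\cdot))^2$, with $k$ as in Theorem~\ref{th:horizontal}. Then the horizontal Brownian motion has infinite lifetime.
\end{corollary}

\begin{proof}
We have $\bar\calR=0$, so $\calC=0$. The lowest eigenvalue of $\Ric_H$ is constant along each leaf. By Lemma~\ref{lem:split}, the leaf through $x$ contains a point at distance less than $\rho(x)+1$ from $o$. Hence Theorem~\ref{th:horizontal} applies with $k(\cdot+1)$ in place of $k$.
\end{proof}

The growth condition on $k$ is the same as in Riemannian geometry \cite{Hsu}. The following example shows that the quadratic rate cannot be raised, and that minimal leaves are not enough.

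\begin{example}
For $\delta>0$, let $\Sigma$ be the plane with the metric $dr^2+f(r)^2d\vartheta^2$, where $f(r)=r\exp((1+r^2)^{1+\delta}-1)$. This surface is complete. Its curvature $\varkappa=-f''/f$ is negative everywhere and of order $r^{2+4\delta}$ at infinity. The function $f(r)^{-1}\int_0^rf$ is of order $r^{-1-2\delta}$, hence integrable at infinity, so Brownian motion on $\Sigma$ explodes \cite{Gri}. Thus the exponent $2$ is optimal already for $H=TM$.

Let $S\Sigma$ be the oriented orthonormal frame bundle of $\Sigma$. Its canonical horizontal fields $E_1,E_2$ and its vertical field $E_3$ satisfy
$$[E_1,E_2]=\varkappa E_3,\qquad[E_3,E_1]=E_2,\qquad[E_3,E_2]=-E_1 .$$
On $M=\mathbb R^2\times S\Sigma$, put $A_i=\partial_i+E_i$ for $i=1,2$. Let $H$ be the span of $A_1,A_2$, and let $g$ be the metric for which $A_1,A_2,E_1,E_2,E_3$ are orthonormal. Since $\varkappa$ never vanishes, $H$ is bracket-generating. The metric $g$ is bi-Lipschitz equivalent to the product metric, so it is complete.

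The projection $M\to\mathbb R^2$ is a Riemannian submersion, so the transverse curvature is zero. The bracket relations show that $E_1$ and $E_2$ preserve the volume of $S\Sigma$. Hence the fibers are minimal and $L=A_1^2+A_2^2$. The $\frac12L$-diffusion projects to Brownian motion on $\Sigma$, and so it explodes.
\end{example}

\begin{remark}
Condition (ii) of Theorem~\ref{th:horizontal} is used only in the last step of Lemma~\ref{lem:W}. We do not know whether the theorem remains true without it when $V$ is not integrable.
\end{remark}

\appendix
\section{Viscosity supersolutions along the diffusion}\label{sec:app}
The following fact is of a standard type. We include a proof because we need it for semicontinuous functions and degenerate operators. Here $L$ is any diffusion operator, and $\tau_D$ is the exit time of $X$ from an open set $D$.

\begin{lemma}\label{lem:super}
Let $U\subseteq M$ be open. Let $w\colon(0,\infty)\times U\to[0,\infty)$ be lower semicontinuous, with $\partial_tw\ge\frac12Lw$ in the viscosity sense. Let $D$ be open and relatively compact in $U$, let $x\in D$ and let $0<\theta<t$. Then, with $T=\theta\wedge\tau_D$,
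$$\E\,w(t-T,X_T(x))\le w(t,x).$$
\end{lemma}

\begin{proof}
Put $\Omega=(0,\infty)\times U$ and $\mathcal A=\frac12L-\partial_t$, so that $\mathcal Aw\le0$ in the viscosity sense. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ near $[t-\theta,t]\times\bar D$. Let $Y$ be the diffusion on $\Omega$ generated by $\chi\mathcal A$. It has infinite lifetime. When started at $(t,x)$, it has the same law as $(t-r,X_r)$ up to time $T$.

Let $\phi\in C_c^\infty(\Omega)$ satisfy $\phi\le w$, and put $u(r,z)=\E\,\phi(Y_r(z))$. We use Oleinik's theorem \cite[Section~3.2]{SV}: for a possibly degenerate diffusion operator on Euclidean space with smooth compactly supported coefficients, the semigroup takes $C_c^\infty$ data to smooth solutions of the Cauchy problem. After embedding $\Omega$ and extending the coefficients, it shows that $u$ is smooth and $\partial_ru=\chi\mathcal Au$. Also, $u=\phi$ outside $\supp\chi$.

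Let $\ve,r_0>0$, and suppose that $u(r,z)-w(z)-\ve r$ takes a positive value on $[0,r_0]\times\Omega$. By semicontinuity, it then attains its maximum at some $(r,z)$ with $r>0$ and $z\in\supp\chi$. At this point $\partial_ru\ge\ve$. On the other hand, $u(r,\cdot)$ touches $w$ from below at $z$ after subtracting a constant, so $\chi\mathcal Au\le0$. This is a contradiction, and hence $u\le w$.

The function $w$ is an increasing limit of such functions $\phi$. So $\E\,w(Y_r(z))\le w(z)$, and $w(Y_r)$ is a supermartingale. Apply optional stopping to finitely valued stopping times that decrease to $T$. Lower semicontinuity and Fatou's lemma then give the result.
\end{proof}

\end{document}
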